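# A sharp continuous Freiman theorem up to doubling 10/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A\subset\mathbb R$ have measure $a>0$, and suppose that $|A+A|=3a+b$ with $0\le b<a/3$. We prove that $A$ lies either in one interval of length $2a+2b$ or in two intervals of total length $a+b$. Both lengths and the range of $b$ are optimal. This extends de Roton's continuous $3k-4$ theorem, for equal summands, from doubling $3$ to doubling $10/3$. It proves the continuous form of Freiman's $3k-3+b$ conjecture.

## 1. Introduction

We write $|E|$ for inner Lebesgue measure and $2E$ for $E+E$. The continuous $3k-4$ theorem, in the form we use, is the following.

**Theorem A** (Ruzsa [9], de Roton [8, Theorem 1]). *Let $E,F\subset\mathbb R$ be bounded measurable sets of positive measure with $|E+F|<|E|+|F|+\min(|E|,|F|)$. Then $\operatorname{diam}E\le|E+F|-|F|$, and $E+F$ contains an interval of length $|E|+|F|$.*

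For $E=F=A$ this says nothing once $|2A|\ge3|A|$. The best previous results beyond that point are as follows.

* Freiman conjectured (see [3], [5]) that a large set of $k$ integers with $3k-3+b$ sums, where $0\le b<k/3-2$, lies either in a progression of length $2k-1+2b$ or in a bi-arithmetic progression of length $k+b$. Jin [5] proved this for $b\le\varepsilon k$, with a small unspecified $\varepsilon>0$. See [6] for a recent account.
* Van Hintum and Keevash [4] describe the sets $A\subset\mathbb R$ with $|2A|<4|A|$ and $\operatorname{diam}A\ge C|A|$, where $C$ is an unspecified absolute constant. They cover $A$ by a convex progression of intervals of measure at most $2|A|$, and prove linear stability estimates with large constants.
* Franchi, Gowers and Yip [2], sharpening a result of Eberhard, Green and Manners [1], proved that $|2A|\ge4|A|-2\sup_I(2|A\cap I|-|I|)$, where $I$ ranges over intervals. This gives an interval on which $A$ is dense, but not a cover of $A$.

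We obtain the exact bounds on the real line, in the whole range predicted by Freiman.

**Theorem 1.** *Let $A\subset\mathbb R$ be bounded and measurable, with $a=|A|>0$. Suppose that $|A+A|=3a+b$ with $0\le b<a/3$. Then at least one of the following holds.*

* **(i)** $\operatorname{diam}A\le2a+2b$.
* **(ii)** *$A\subset I_1\cup I_2$ for two compact intervals with $|I_1|+|I_2|\le a+b$.*

*If (i) fails, then $2I_1$, $I_1+I_2$ and $2I_2$ are pairwise disjoint, and $A+A$ contains an interval of length $a$.*

**Sharpness.** Let $0\le b<a/3$, and let $N$ be large.

* Put $q=a+b$ and $A=[0,\frac{2a}3]\cup[q,q+\frac a3]\cup\{2q\}$. Then
$$2A=[0,q+a]\cup[2q,2q+\tfrac{2a}3]\cup[3q,3q+\tfrac a3]\cup\{4q\}$$
has measure $3a+b$. Here (ii) fails and (i) is an equality.
* The set $A=[0,a]\cup\{N,N+b\}$ has $|2A|=3a+b$. Here (i) fails and (ii) is an equality.
* The set $A=\{0,N,2N\}+[0,\frac a3]$ has $|2A|=10a/3$, and any two intervals covering it have total length at least $N$.

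Applying Theorem 1 to $X+[0,1]$ gives a consequence for integers.

**Corollary.** *Let $X$ be a set of $k$ integers such that $X+X+\{0,1\}$ has $3k+b$ elements, where $0\le b<k/3$. Then $X$ lies either in a block of $2k+2b$ consecutive integers or in two blocks of total size at most $k+b$.*

We do not prove Freiman's conjecture for integers, and we do not treat distinct summands.

**Method.** Following Ruzsa, we reduce modulo the diameter. The main new step, Lemma 6, shows that if (i) fails, then a heavy piece of $A$ is followed by a gap longer than that piece. By symmetry, some heavy piece is also preceded by such a gap. Section 5 shows that below doubling $10/3$ the two gaps coincide, which leads to (ii).

Besides Theorem A, the only result we use without proof is the inequality $|E+F|\ge|E|+|F|$ for nonempty measurable sets.

## 2. Tools

A set is *simple* if it is a nonempty finite union of compact intervals, possibly degenerate. Let $E$ be a simple set, or a simple set plus $\mathbb Z$. A *gap* of $E$ is a bounded component of $\mathbb R\setminus E$. Put $E[s,t]=|E\cap[s,t]|$, and use the same notation for half-lines.

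Let $f=f_E$ be a continuous function with slope $+1$ on $E$ and slope $-1$ off $E$. The *rise* of $[s,t]$ is
$$f(t)-f(s)=2E[s,t]-(t-s).$$
Let $h(E)$ be the supremum of the rises. This is the discrepancy of [2]. It is monotone under inclusion, and $h(E)\le|E|$.

A *top interval* is an interval $[u,v]$ with rise $h(E)$. It satisfies
$$f(u)\le f(t)\quad(t\le v),\qquad f(t)\le f(v)\quad(t\ge u).$$
If $|E|>0$, then $u<v$, and $u$ and $v$ are respectively a left and a right endpoint of components of $E$.

For simple $E$, put
$$\beta(E)=|2E|-3|E|,\qquad \Delta(E)=2|E|-\operatorname{diam}E.$$
Thus $\Delta(E)$ is the rise of the convex hull of $E$. We often use the mirror images of the statements below, obtained by reflection.

**Lemma 1.** *Let $E$ be simple.*

* **(a)** $\beta(E)\ge-\max(0,\Delta(E))\ge-h(E)\ge-|E|$.
* **(b)** *Suppose there are $s\le t$ in the convex hull of $E$ with $f(s)\ge f(\max E)$ and $f(t)\le f(\min E)$. Then $\beta(E)\ge0$.*

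*Proof.* If $\beta(E)<0$, Theorem A gives $|2E|\ge|E|+\operatorname{diam}E$. This proves (a).

Part (b) is de Roton's down-crossing argument [8]. By (a) we may assume $\Delta=\Delta(E)>0$. Normalise so that the hull is $[0,D]$, with $f(0)=0$ and $f(D)=\Delta$.

Let $z\in[0,D]$. If $f(z)>0$, then $E$ occupies more than half of $[0,z]$, so $z\in2E$. Likewise, if $f(z)<\Delta$, then $z+D\in2E$. Hence at least one of $z,z+D$ lies in $2E$. Both do if $z\in E$, or if $z\in Z=\{0<f<\Delta\}\cap[0,D]$.

Between $s$ and $t$ the function $f$ descends through all of $(0,\Delta)$, so $|Z\setminus E|\ge\Delta$. Therefore $|2E|\ge D+|E|+\Delta=3|E|$. ∎

The next two lemmas are localised forms of results of Franchi, Gowers and Yip [2, §3]. We include proofs.

**Lemma 2.** *Let $u<v$, with $f\ge f(u)$ on $[u,v]$. Suppose that every subinterval of $[s,t]$ has rise at most $f(v)-f(u)$. Then $(E\cap[u,v])+(E\cap[s,t])$ meets $[u+s,u+t]$ in measure at least*
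$$2E[s,t]-\Big(f(t)-\min_{[s,t]}f\Big).$$

*Proof.* For $z\in[s,t]$, put $q(z)=f(z)-\min_{[s,z]}f$. Then $0\le q\le f(v)-f(u)$ and $q(s)=0$. Almost everywhere, $q$ has slope $+1$ on $E$, slope $-1$ on $\{q>0\}\setminus E$, and slope $0$ elsewhere. Also $q>0$ almost everywhere on $E\cap[s,t]$. Hence
$$|\{q>0\}|=2E[s,t]-q(t).$$

It remains to show that $u+z$ lies in the sumset whenever $q(z)>0$. Let $z_0$ be the last zero of $q$ before $z$, and let $\ell=\min(z-z_0,v-u)$. The rises of $[z-\ell,z]$ and $[u,u+\ell]$ add up to
$$q(z)-q(z-\ell)+f(u+\ell)-f(u).$$
For either value of $\ell$, this is at least $q(z)>0$. So the subsets $z-(E\cap[z-\ell,z])$ and $(E\cap[u,u+\ell])-u$ of $[0,\ell]$ have total measure greater than $\ell$. They therefore intersect. ∎

**Lemma 3.** *Let $E$ be simple with $|E|>0$, and let $[u,v]$ be a top interval. Then $[2u,2v]\subset2E$, and*
$$|2E\cap(-\infty,2u]|\ge4E(-\infty,u],\qquad |2E\cap[2v,\infty)|\ge4E[v,\infty).$$
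*In particular, $|2E|\ge4|E|-2h(E)$.*

*Proof.* For $t\in[u,v]$, the nonempty closed set $E\cap[u,t]$ occupies at least half of $[u,t]$. By connectedness it meets its reflection in that interval, so $u+t\in2E$. Similarly $v+t\in2E$. Thus $2E$ contains $[2u,2v]$, whose length is $4E[u,v]-2h(E)$.

We prove the left-hand inequality by induction on the number of components. Let $E'=E\cap(-\infty,u)$. If $|E'|=0$ there is nothing to prove. Otherwise $E'$ is simple, has fewer components, and has a top interval $[u',v']$. By induction,
$$|2E\cap(-\infty,2u']|\ge4E(-\infty,u'].$$

On $[u',u]$ all rises are at most $h(E')\le h(E)$, and $f$ is minimal at $u$. Apply Lemma 2 with $[s,t]=[u',u]$, first using $[u',v']$ and then using $[u,v]$. It shows that $2E$ has measure at least $2E[u',u]$ in each of $[2u',u'+u]$ and $[u'+u,2u]$. This completes the induction. The right-hand inequality is the mirror image. ∎

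**Lemma 4.** *Let $E$ be simple, with a gap $(s,s')$ of length at least $h(E)$. Then for all $t\ge s'$,*
$$|2E\cap(-\infty,s+t]|\ge3E(-\infty,s]+E[s',t].$$

*Proof.* The set $E'=E\cap(-\infty,s']$ has $\Delta(E')\le0$. So $|2E'|\ge3E(-\infty,s]$ by Lemma 1(a). Apart from the point $2s'$, the set $2E'$ lies in $(-\infty,s+s']$. The set $s+(E\cap[s',t])$ lies in $[s+s',s+t]$ and supplies the second term. ∎

## 3. Reduction to a periodic problem

**Proposition 5.** *Let $A$ be a finite union of nondegenerate compact intervals, with $\min A=0$, $\max A=1$ and $|A|=a$. Suppose that*
$$|2A|=3a+b,\qquad 0\le b<a/3,\qquad 2a+2b<1.$$
*Then $A$ has a gap of length at least $1-a-b$.*

*Deduction of Theorem 1.* For a bounded set $A$, let $D$ be its diameter. Let $\Gamma$ be the length of the longest gap of its closure, or $0$ if there is none. We claim that every bounded measurable $A$ of measure $a>0$ satisfies
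$$|2A|\ge\min\Big\{\frac{10a}3,\ \ a+D,\ \ 2a+\frac D2,\ \ 2a+D-\Gamma\Big\}.\tag{1}$$

For finite unions of nondegenerate compact intervals, (1) follows from Theorem A when $|2A|<3a$, and from Proposition 5, after rescaling, otherwise.

Both $D$ and $\Gamma$ are continuous in the Hausdorff metric. For compact $A$, apply (1) to $A+[0,\eta]$ and let $\eta\downarrow0$. The measures of this set and of its sumset decrease to $|A|$ and $|2A|$. For measurable $A$, apply (1) to compact subsets whose measures tend to $a$ and which converge to $\overline A$ in the Hausdorff metric. This proves (1), and (1) gives (i) or (ii).

If (i) fails, the distance between $I_1$ and $I_2$ exceeds $a+b$. Hence $2I_1$, $I_1+I_2$ and $2I_2$ are disjoint. Put $A_j=A\cap I_j$, labelled so that $|A_1|\ge|A_2|$. Both sets are nonempty, so
$$3a+b\ge|2A_1|+a+2|A_2|.$$
Thus $|2A_1|\le2|A_1|+b<3|A_1|$. By Theorem A, $2A_1$ contains an interval of length $2|A_1|\ge a$. ∎

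From now on, $A$ is as in Proposition 5. Put
$$S=2A,\qquad U=A+\mathbb Z,\qquad f=f_U,\qquad \delta=h(U).$$
We have $f(t+1)=f(t)-(1-2a)<f(t)$, so $\delta$ is finite and attained. Lemma 3 gives $\delta\ge h(A)\ge(a-b)/2>b$.

Let $H=\mathbb R\setminus2U$ and $c=|H\cap[0,1]|$. Define $r$ by
$$1-c=2a+r.$$
The image of $S$ modulo $1$ has measure $1-c$, and $S$ contains both $A$ and $A+1$. So $|S|\ge(1-c)+a$, that is, $r\le b$. It follows that $c\ge1-2a-b>b$. In summary,
$$r\le b<\min(c,\delta).\tag{2}$$
By the definition of $H$,
$$(H-U)\cap U=\varnothing.\tag{3}$$

## 4. A heavy piece followed by a long gap

Call $[s,t]$ a *forward run* if $f\ge f(s)$ on it, and a *backward run* if $f\le f(t)$ on it. These are the left- and right-balanced intervals of [2]. The *mass* of $[s,t]$ is $U[s,t]$.

Forward runs have length less than $1$. Each extends to a forward run of rise $0$, whose length is twice its mass. By compactness and periodicity there is a longest forward run. Write it as $[y,y+2\mu]$. It has mass $\mu$, and every forward run has mass at most $\mu$.

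A top interval is a forward run, so $\mu\ge\delta>0$, and hence $y\in U$. Moreover,
$$f(y)\le f(t)\qquad\text{for all }t\le y+2\mu.\tag{4}$$
Otherwise a minimum point of $f$ on $(-\infty,y]$ would start a longer forward run.

**Lemma 6.** *The set $U$ has a gap $(x,x+\gamma)$, with $x\ge y$, such that*
$$\mu\le U[y,x]\le x-y\le\mu+b\qquad\text{and}\qquad x-y<\gamma.\tag{5}$$

The decomposition into blocks used below is in the spirit of the classical density arguments of Besicovitch and Mann (see [7]).

*Proof.* Put $C=H-y$. Since $y\in U$, the set $C$ is disjoint from $U$.

Consider the gaps of $U$ that meet $C$. List their right endpoints over one period as $s_1<\dots<s_n<s_{n+1}=s_1+1$. Put
$$U_i=U\cap[s_i,s_{i+1}),\qquad C_i=C\cap[s_i,s_{i+1}),$$
$$r_i=(s_{i+1}-s_i)-2|U_i|-|C_i|.$$
Each $U_i$ is simple. Each $C_i$ is a nonempty open set lying to the right of $U_i$.

We have $\sum r_i=r\le b<c=\sum|C_i|$. Hence there is an index $i$ with
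$$r_i<|C_i|\qquad\text{and}\qquad r_i\le b.$$
Indeed, any $i$ with $r_i<0$ will do. If there is none, then every $r_i$ is at most $b$, and some $r_i$ is less than $|C_i|$.

Fix such an $i$, and let $t$ be a minimum point of $f$ on $[s_i,\max U_i]$. Put
$$V=U\cap[t,\max U_i],\qquad \alpha=|V|,\qquad \kappa=|C_i|,\qquad \ell=s_{i+1}-t.$$
The interval $[t,\max U_i]$ is a forward run, so $\alpha\le\mu$. Since $f(t)\le f(s_i)$, we have $t-s_i\ge2U[s_i,t]$. Therefore $\ell=2\alpha+\kappa+\rho$ with $\rho\le r_i$. In particular,
$$\rho<\kappa,\qquad \rho\le b<\mu.$$

By (3), the set $y+C_i-V$ lies in $[y,y+\ell]\setminus U$. Hence
$$\alpha+\kappa\le|C_i-V|\le\ell-U[y,y+\ell].\tag{6}$$
This gives $U[y,y+\ell]\le\alpha+\rho<\ell/2$, that is, $f(y+\ell)<f(y)$. So $\ell>2\mu$, and consequently $U[y,y+\ell]\ge\mu$. Substituting back into (6),
$$\alpha+\kappa\le|C_i-V|\le\alpha+\kappa+(\alpha+\rho-\mu).$$

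The last bracket is less than $\kappa$, because $\alpha\le\mu$ and $\rho<\kappa$. It is less than $\alpha$, because $\rho<\mu$. It is also nonnegative, so $\alpha>0$. Theorem A therefore applies to $C_i$ and $-V$, and $[y,y+\ell]\setminus U$ contains an interval of length $\alpha+\kappa$.

Let $(x,x+\gamma)$ be the gap containing that interval. Since $y\in U$,
$$0\le x-y\le\ell-(\alpha+\kappa)=\alpha+\rho<\alpha+\kappa\le\gamma.$$
Also $\alpha+\rho\le\mu+b$. Finally, $\gamma>x-y$ implies $f(x+\gamma)<f(y)$. So $y+2\mu<x+\gamma$, and $U[y,x]\ge\mu$. ∎

## 5. Proof of Proposition 5

The mirror image of Section 4 provides a longest backward run $[y'-2\mu',y']$ and a gap $(x'-\gamma',x')$, with $x'\le y'$. Every backward run has mass at most $\mu'$, and $\mu'\ge\delta$. Moreover,
$$f(t)\le f(y')\qquad\text{for all }t\ge y'-2\mu',\tag{4′}$$
$$\mu'\le U[x',y']\le y'-x'\le\mu'+b,\qquad y'-x'<\gamma'.\tag{5′}$$
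In particular, $\gamma,\gamma'>\delta>b$.

Translate $x'$ and $y'$ by a common integer so that $x-1<x'\le x$. Each of $[y,x]$ and $[x',y']$ has its endpoints in $U$ and has measure at most $b$ outside $U$. So neither contains a gap of length $\gamma$ or $\gamma'$. It follows that
$$x'\le y<x,\qquad x'<y'\le x.$$

Put
$$P=U\cap[x',x],\qquad Y=U\cap(x,x'+1),\qquad p=|P|\ge\delta.$$
Then $a=p+|Y|$. If $Y$ is empty, the gaps $(x,x+\gamma)$ and $(x'+1-\gamma',x'+1)$ coincide. Otherwise they lie on the two sides of $Y$, and $|Y|>0$.

### Step 1. The interval $[x',x]$ contains an integer

Suppose not. After an integer translation, $[x',x]\subset(0,1)$, and the two gaps adjacent to $P$ are gaps of $A$. Lemma 4 with $t=x'+\gamma'$, together with (5′), gives
$$|S\cap[0,2x']|\ge3A[0,x']+\delta.$$
Symmetrically, $|S\cap[2x,2]|\ge3A[x,1]+\delta$. Between these ranges lies $2P$, and $|2P|\ge3p-\delta$ by Lemma 1(a). Adding, we get $b\ge\delta$, contrary to (2).

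Integers are interior points of $U$. After translating $x,y,x',y'$ by a common integer, we may therefore assume that $x'<0<x$. Then
$$A=P_1\cup Y\cup P_2,\qquad P_1=A\cap[0,x],\qquad P_2=A\cap[x'+1,1].$$
Write $p_j=|P_j|$, so that $p_1+p_2=p$.

### Step 2. We have $y<y'$

Put $w_1=P_1[x-\gamma,x]$, $w_2=P_2[x'+1,x'+1+\gamma']$ and $M=Y\cup\{x,x'+1\}$. Since $\Delta(M)\le\delta-\gamma<0$, Lemma 1(a) gives $|2M|\ge3|Y|$.

The following five subsets of $S$ lie in consecutive intervals.

| Subset of $S$ | Contained in |
|---|---|
| $2P_1$ | $[0,2x]$ |
| $(x+\gamma)+(P_1\cap[x-\gamma,x])$ | $[2x,2x+\gamma]$ |
| $2M\setminus\{2x,2x'+2\}$ | $[2x+\gamma,2x'+2-\gamma']$ |
| $(x'+1-\gamma')+(P_2\cap[x'+1,x'+1+\gamma'])$ | $[2x'+2-\gamma',2x'+2]$ |
| $2P_2$ | $[2x'+2,2]$ |

Adding their measures gives
$$b\ge\beta(P_1)+\beta(P_2)+w_1+w_2.\tag{7}$$
Suppose that $y'\le y$. We show that the right side of (7) is at least $\delta$, which contradicts (2).

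*Case $y'\le0\le y$.* By (5) and (5′), $w_1,w_2\ge\delta$. The numbers $\Delta(P_1)$, $\Delta(P_2)$ and $\Delta(P_1)+\Delta(P_2)=f(x)-f(x')$ are all rises of $U$, so each is at most $\delta$. Lemma 1(a) then gives $\beta(P_1)+\beta(P_2)\ge-\delta$.

*Case $y<0$.* Here $x<\gamma$, so $w_1=p_1$ and $\beta(P_1)+w_1\ge0$. Since $y'<0$, we have $w_2\ge\delta$. The points $y'\le y$ lie in $[x',0]$, and (4′) and (4) give $f(y')\ge f(0)$ and $f(y)\le f(x')$. Lemma 1(b), applied to $P_2-1$, gives $\beta(P_2)\ge0$.

*Case $y'>0$.* This is the mirror image of the previous case.

### Step 3. The set $Y$ is empty

Suppose not. Put
$$y_1=\min Y=x+\gamma,\qquad y_2=\max Y=x'+1-\gamma',\qquad h=h(Y),$$
$$m_1=Y[y_1,y_1+\gamma],\qquad m_2=Y[y_2-\gamma',y_2].$$
Let $[u,v]$ be a top interval of $Y$, of mass $\tau$. Thus $v-u=2\tau-h$ and $h\le\tau$. Put
$$n_1=Y[y_1,u],\qquad n_2=Y[v,y_2],$$
$$L_1=|S\cap[0,2u]|,\qquad L_2=|S\cap[2v,2]|.$$
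Then $a=p_1+n_1+\tau+n_2+p_2$. By Lemma 3, $[2u,2v]\subset S$, so
$$3a+b=L_1+(4\tau-2h)+L_2.\tag{8}$$

**(a) We have $h\le b$.**

The interval $[u,v]$ is both a forward and a backward run of $U$. Hence $\tau\le\mu<\gamma$ and $\tau\le\mu'<\gamma'$. Since $|[u,v]\setminus A|=\tau-h$,
$$A[u,u+\gamma]\ge A[u,u+\tau]\ge h.$$
Adding $x$ to this part of $A$ gives measure at least $h$ in $S\cap[x+u,y_1+u]$. Lemma 2 with $[s,t]=[y_1,u]$ gives measure at least $2n_1$ in $S\cap[y_1+u,2u]$. Thus
$$|S\cap[x+u,2u]|\ge h+2n_1.\tag{9}$$

Lemma 4 gives $|S\cap[0,x+u]|\ge3p_1+n_1$. So $L_1\ge3(p_1+n_1)+h$, and symmetrically $L_2\ge3(p_2+n_2)+h$. Now (8) gives $b\ge\tau\ge h$.

**(b) Two further bounds on each side.**

Define $\varepsilon_j=4(p_j+n_j)+h-L_j$ for $j=1,2$. By (8),
$$\varepsilon_1+\varepsilon_2=a-b.\tag{10}$$
We claim that
$$\varepsilon_j\le p_j+h-m_j\qquad\text{and}\qquad\varepsilon_j\le\max(p_j,h).\tag{11}$$
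By symmetry it suffices to take $j=1$.

Lemma 4 with $t=y_1+\gamma$ gives $|S\cap[0,2y_1]|\ge3p_1+m_1$. Lemma 3 for $Y$ gives $|S\cap[2y_1,2u]|\ge4n_1$. Together these prove the first bound.

For the second bound, note that $h(P_1\cup Y)=\max(h(P_1),h)$, because $\gamma>\delta$. If $h(P_1)\le h$, then $[u,v]$ is a top interval of $P_1\cup Y$. Lemma 3 gives $L_1\ge4(p_1+n_1)$, so $\varepsilon_1\le h$.

If $h(P_1)>h$, let $[u',v']$ be a top interval of $P_1$. It is also a top interval of $P_1\cup Y$. Since $\gamma>\delta$, we have $f\ge f(y_1)\ge f(u)$ on $[0,y_1]$. So the minimum of $f$ on $[u',u]$ is attained at $u$. We now bound the measure of $S$ in four consecutive intervals.

* In $[0,2u']$ it is at least $4A[0,u']$, by Lemma 3.
* In $[2u',u'+u]$ it is at least $2A[u',x]+2n_1$, by Lemma 2 with $[u',v']$ and $[s,t]=[u',u]$.
* In $[u'+u,x+u]$ it is at least $A[u',x]$, because $u\in A$.
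* In $[x+u,2u]$ it is at least $h+2n_1$, by (9).

Hence $L_1\ge3p_1+4n_1+h$, so $\varepsilon_1\le p_1$. This proves (11).

**(c) The interval $[y,y']$ is a top interval of $U$.**

A top interval of $U$ contains no gap longer than $\delta$. Up to an integer translation, it therefore lies in $[x',x]$ or in $[y_1,y_2]$. The second is impossible, because $h\le b<\delta$. So there is a top interval $[u_0,v_0]\subset[x',x]$.

If $u_0>y+2\mu$, then $U[y,x]\ge\mu+\delta>\mu+b$, contrary to (5). Hence $f(y)\le f(u_0)$ by (4). Symmetrically, $f(y')\ge f(v_0)$. Since $y<y'$ by Step 2, the claim follows.

**(d) We have $m_1,m_2\ge p-b$.**

Let $W=U\cap[y,y']$, so that $|W|\ge\delta$ by (c). We have $2P\subset[2x',2x]$. By (5) and (5′),
$$Y+W\subset[x+\gamma+y,\ x'+1-\gamma'+y']\subset(2x,\ 2x'+1).$$
So $2P$ and $Y+W$ are disjoint subsets of a single period of $2U$. Therefore
$$|2P|+|Y+W|\le1-c\le2a+b.\tag{12}$$

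Let $t$ be a minimum point of $f$ on $[y_1,y_2]$, and put $\Lambda=f(y_2)-f(t)$. By (c) and Lemma 2, the set $Y+W$ has measure at least $2|Y|-\Lambda$ in $[y+y_1,y+y_2]$. It also contains $y_2+W$, which lies in $[y+y_2,\infty)$. Hence
$$|Y+W|\ge2|Y|-\Lambda+\delta.$$
Lemma 3 gives $|2P|\ge4p-2\delta$. Substituting both bounds into (12),
$$\Lambda\ge2p-\delta-b.$$

If $t\ge y_2-\gamma'$, then $m_2\ge\Lambda\ge p-b$, because $p\ge\delta$. Otherwise, split $[t,y_2]$ at $y_2-\gamma'$ to get
$$\Lambda\le h+2m_2-\gamma'\le b+2m_2-\delta.$$
Again $m_2\ge p-b$. The bound for $m_1$ is the mirror image.

**(e) The contradiction.**

If $p_1,p_2\le h$, then (10), (11) and (a) give $a-b\le2h\le2b$. Otherwise we may assume by symmetry that $p_1>h$. Then (10), (11), (a) and (d) give
$$a-b\le p_1+(p_2+h-m_2)\le h+b\le2b.$$
Both conclusions contradict $b<a/3$. So $Y$ is empty.

### Step 4. The length of the gap

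Now $|P|=a$. Put $w=\operatorname{diam}P=x-x'$. The set $A$ has the gap $(x,x'+1)$, of length $1-w$. It remains to show that $w\le a+b$.

By Step 2, the intervals $[x',y']$ and $[y,x]$ cover $[x',x]$. Each has measure at most $b$ outside $U$, so $w\le a+2b$.

The set $2P\subset2U$ lies in an interval of length $2w$, and $2w-1\le2a+4b-1<2b$. Hence
$$|2P|\le(1-c)+\max(0,2w-1)\le2a+3b<3a.$$
By Theorem A, $2P$ contains an interval of length $2a$. Consequently $H$ has a subset $H_0$ of measure $c$ that lies in an interval of length $1-2a$.

The set $H_0-P$ lies in an interval of length $1-2a+w\le1$, and by (3) it avoids $U$. Therefore
$$|H_0-P|\le1-a=a+c+r.$$
Since $r\le b<\min(a,c)$, Theorem A applies to $-P$ and $H_0$. It gives
$$w\le|H_0-P|-c\le a+r\le a+b.$$
This proves Proposition 5, and with it Theorem 1. ∎
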